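\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\eT}{\mathcal{T}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Int}{\mathrm{Int}}
\newtheorem{THEO}{\bf Theorem}
\newtheorem{DEF}{\bf Definition}
\newtheorem{PR}{\bf Proposition}
\newtheorem{LM}{\bf Lemma}

\begin{document}
\title{On the number of Fefferman fibrations of a conformal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Leitner, a Lorentzian conformal structure with a conformal Killing vector field whose adjoint tractor is a complex structure arises locally from an $\ell$-Fefferman construction over a partially integrable CR-space. Whether this CR-space is unique was left open. We show that in dimension $2m+2$ there are at most $2^{m+1}$ such constructions up to equivalence, and that this bound is optimal for global equivalence on compact manifolds. Locally, uniqueness holds exactly in dimension four, and $\binom{m}{\lfloor m/2\rfloor}$ inequivalent constructions can occur. For classical Fefferman spaces over integrable CR-spaces the maximal number is precisely $2^{\lfloor (m-1)/3\rfloor}$.
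\end{abstract}

\maketitle

\section{Introduction}

The Fefferman construction turns a strictly pseudoconvex CR-space of dimension $2m+1$ into a Lorentzian conformal structure on a circle bundle (cf. \cite{Fef76}). Its results are characterised locally by a lightlike Killing vector field with certain curvature properties (cf. \cite{Gra87}), or equivalently by a parallel orthogonal complex structure on the standard tractor bundle (cf. \cite{Lei06}, \cite{CG10}).

Leitner extended the construction to partially integrable CR-structures $T_{10}$ together with an imaginary $1$-form $\ell$. The main theorem of \cite{Lei05} concerns Lorentzian conformal manifolds $(F,c)$ with a conformal Killing field $R$ whose adjoint tractor $\eS(R)$ is a complex structure, not necessarily parallel. It says that locally all of them are obtained in this way, with $d\ell$ trace-free on the contact distribution. Thus the map
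\[\Psi:\ (T_{10},[\ell])\ \mapsto\ c_{[\ell]}\]
is onto this class of conformal structures. Directly after the theorem Leitner raises the question of injectivity: can one conformal class come from two inequivalent constructions, along different lightlike vector fields?

The construction was developed further in \cite{Lei10} and by Taghavi-Chabert \cite{TC23}, who characterises a one-parameter family of Fefferman spaces and studies their perturbations. The characterisations just mentioned start from one given vector field. We know of no earlier answer to the question of injectivity, even for integrable CR-spaces. The closest result known to us belongs to another Fefferman-type construction. Sagerschnig and Willse \cite{SW17} showed that a conformal structure can be induced by a whole one-parameter family of $(2,3,5)$-distributions.

We prove here that $\Psi$ is finite-to-one, with at most $2^{m+1}$ classes in each fibre. Conjugate CR-structures are counted as one, and the notion of equivalence is fixed in Definition \ref{DEF2}. On compact manifolds the same bound holds for equivalence by global conformal transformations, and there it is attained for every $m$. Locally, $\Psi$ is injective for $m=1$ and for no other $m$, and we find fibres with $\binom{m}{\lfloor m/2\rfloor}$ classes. For the classical construction we obtain the exact maximum $2^{\lfloor (m-1)/3\rfloor}$. In particular, the classical Fefferman class determines the CR-structure up to equivalence in CR-spaces of dimension $3$, $5$ and $7$, and in no higher dimension.

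We proceed as follows. First we show that finitely many of the vector fields in question can be made to commute by inner automorphisms of the conformal Lie algebra (cf. Proposition \ref{PR1}). Commuting ones are isolated solutions of a system of quadratic equations, so that B\'ezout's theorem applies (cf. Proposition \ref{PR2}). After treating dimension four, we construct examples by the Cauchy--Kovalevskaya theorem (cf. Proposition \ref{PR5}). The classical case is settled by decomposing the tractor bundle (cf. Propositions \ref{PR6} and \ref{PR7}), where the examples use the products of cones of Gover and Leitner \cite{GL09}. Theorem \ref{TH} collects the results.

\section{Fefferman fields}

Let $(F,c)$ be a connected smooth Lorentzian conformal manifold of dimension $2m+2\geq4$. We denote by $\fa$ the finite-dimensional Lie algebra of its conformal Killing fields. An element of $\fa$ which vanishes on a non-empty open set is zero. Moreover,
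\begin{equation}\label{prop}
\text{if $X,Y\in\fa$ and $Y=fX$ on a non-empty open set, then $Y\in\RR X$.}
\end{equation}
Indeed, the symmetric product of $df$ and $X^\flat$ has rank at most two and is a multiple of the metric, so it vanishes.

We need the following standard facts (cf. \cite{Lei05}, \cite{CG03}, \cite{Cap08}). The standard tractor bundle $\eT$ has a metric of signature $(2,2m+2)$ and the normal connection $\nabla^{nor}$ with curvature $\Omega$. A metric $g\in c$ determines a section $\XX$ of the distinguished null line. This section and its first two derivatives span $\eT$. The map $Y\mapsto\nabla^{nor}_Y\XX$ identifies $(TF,g)$ with $\XX^\perp/\RR\XX$. The curvature annihilates $\XX$ and induces the Weyl tensor $W$ on this quotient.

The first slot of an adjoint tractor $\mathcal Q$ is the class of $\mathcal Q\XX$. The splitting operator $\eS$ is linear and natural, $\eS(V)$ has first slot $V$, and
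\[\nabla^{nor}\eS(V)=-\Omega(V,\cdot)\qquad\text{for }V\in\fa.\]
A parallel adjoint tractor equals $\eS(V)$, where $V\in\fa$ is its first slot. Two parallel adjoint tractors commute if and only if their first slots commute.

\begin{DEF}
A \emph{Fefferman field} is an element $R\in\fa$ with $\eS(R)^2=-id$. It is \emph{normal} if $\eS(R)$ is parallel.
\end{DEF}

Two proportional Fefferman fields differ at most by a sign. By \cite[Sections 10--12]{Lei05}, a Fefferman field $R$ is lightlike and has no zeros, so it is locally a Killing field of some $g\in c$. Its local leaf spaces carry natural data $(T_{10},[\ell])$, where $T_{10}$ is strictly pseudoconvex and partially integrable, $\ell$ is taken modulo closed forms, and $d\ell$ is trace-free. The $\ell$-Fefferman construction recovers $(c,R)$ from these data, and all such data occur. Hence local isomorphisms of the data correspond to local conformal diffeomorphisms which respect the Fefferman fields. Passing to $-R$ conjugates the CR-structure. The normal fields are those of the classical construction, where $T_{10}$ is integrable and $[\ell]=0$.

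\begin{DEF}\label{DEF2}
Let $R,R'$ be Fefferman fields on $F$.
\begin{enumerate}
\item They are \emph{conjugate} if $R'=\pm\alpha R$ for some $\alpha$ in the group $\Int(\fa)$ generated by the maps $e^{\ad X}$, $X\in\fa$.
\item They are \emph{locally isomorphic} if a conformal diffeomorphism between non-empty open subsets of $F$ maps $R$ to $\pm R'$. They are \emph{equivalent} if they are joined by a finite chain of Fefferman fields on $F$ in which neighbours are locally isomorphic.
\end{enumerate}
\end{DEF}

Chains are needed because elements of $\fa$ may be incomplete.

\begin{LM}\label{LM1}
The group $\Int(\fa)$ preserves the set of Fefferman fields and the set of normal ones. Conjugate fields are equivalent. If $F$ is compact, they are related up to sign by a conformal transformation of $F$.
\end{LM}

{\bf Proof.} Let $X\in\fa$ and $p\in F$. The flow $\Phi_t$ of $X$ is defined on a neighbourhood of $p$ for $|t|<\delta$, and there $\Phi_t^*Y=e^{t\,\ad X}Y$ for all $Y\in\fa$. Put $R_t=e^{t\,\ad X}R$ for a Fefferman field $R$. The value of $\eS(R_t)^2+id$ at $p$ is analytic in $t\in\RR$ and zero for small $t$, so it is always zero. If $R$ is normal, the same applies to $\Omega(R_t,\cdot)$. Further, $R_t$ and $R_{t'}$ are locally isomorphic for $|t-t'|<\delta$. On a compact manifold the flow is global. \hfill$\Box$\\

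The next lemma describes Fefferman fields without tractors. For endomorphisms we write $\langle A,B\rangle=tr(A^*B)$.

\begin{LM}\label{LM2}
A Killing field $R$ of $g\in c$ with $A=\nabla R$ is a Fefferman field if and only if there is a vector field $T$ such that
\begin{enumerate}
\item[(a)] $g(R,R)=g(T,T)=0$, $g(R,T)=1$, $AR=AT=0$, and $A^2=-id$ on $D=\{R,T\}^\perp$,
\item[(b)] $scal^g=2(2m+1)\langle\nabla R,\nabla T\rangle$.
\end{enumerate}
\end{LM}

{\bf Proof.} Let $P=\frac1{2m}\big(Ric-\frac{scal}{2(2m+1)}g\big)$. The components of $\eS(R)$ are $(R,A,-P(R,\cdot))$. Squaring the corresponding matrix shows that $\eS(R)^2=-id$ is equivalent to (a) with $T=P(R)$ (cf. \cite[Section 9 and Lemma 8]{Lei05}). So we assume (a) and show that $P(R)=T$ is equivalent to (b).

The divergence of $A$ is $-Ric(R)$. If $AY=0$, then $div(AY)=0$ gives $Ric(R,Y)=\langle A,\nabla Y\rangle$. For $Y=R$ we obtain $P(R,R)=1$. For $Y=T$ we see that $P(R,T)=0$ is equivalent to (b).

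It remains to prove $Ric(R,Y)=0$ for $Y\in D$. Put $\theta=R^\flat$ and $\tau=T^\flat$. By (a), $*d\theta$ is a non-zero constant multiple of $\theta\wedge\tau\wedge d\theta^{m-1}$. Hence $Ric(R,Y)\,vol$ is a multiple of
\[Y^\flat\wedge\big(\tau\wedge d\theta^m-\theta\wedge d\tau\wedge d\theta^{m-1}\big).\]
The first summand vanishes because $Y^\flat$ and $d\theta$ are forms on $D$. Since $T$ is determined by $g$ and $R$, we have $d\tau(R,\cdot)=\eL_R\tau=0$. So the second summand is a top-degree form annihilated by $R$, and it vanishes too. \hfill$\Box$

\section{Conjugation into an abelian subalgebra}

We show here that Fefferman fields are elliptic elements of $\fa$. This reduces our counting problem to commuting fields.

\begin{LM}\label{LM3}
Every Fefferman field satisfies $\ad_R^3=-4\,\ad_R$.
\end{LM}

{\bf Proof.} Let $\mathfrak e=\{X\in\fa:\ g(X,R)=0\}$. Differentiating $g(R,R)=0$ along $X\in\fa$ gives $[R,\fa]\subset\mathfrak e$. Choose locally $g$ such that $R$ is Killing. For $X\in\mathfrak e$ and any vector $Y\perp R$, the conformal Killing equation of $X$ yields
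\[g(\nabla_RX,Y)=-g(\nabla_YX,R)=g(X,AY)=-g(AX,Y).\]
Thus $[X,R]=2AX$ modulo $R$ at each point. By Lemma \ref{LM2}, $\ad_R^2X+4X$ is pointwise a multiple of $R$, and by \eqref{prop} it lies in $\RR R$.

Now let $X\in\fa$ be arbitrary and $Z=\ad_R^2X+4X$. Applying the above to $[R,X]$ we get $[Z,R]=\lambda R$ with $\lambda\in\RR$. By Lemma \ref{LM1} all $e^{t\lambda}R$ are Fefferman fields. This forces $\lambda=0$. \hfill$\Box$

\begin{PR}\label{PR1}
For Fefferman fields $R_1,\ldots,R_k$ there are $\alpha_i\in\Int(\fa)$ such that the fields $\alpha_iR_i$ commute pairwise.
\end{PR}

{\bf Proof.} Let $G$ be the identity component of $\mathrm{Aut}(\fa)$, with Lie algebra $\mathfrak g=\mathrm{Der}(\fa)$. By Lemma \ref{LM3} each group $\{e^{t\,\ad R_i}\}$ is compact. In a connected Lie group every compact subgroup is conjugate into a fixed maximal compact subgroup (cf. \cite{Iwa49}), so every torus is conjugate into a fixed maximal torus. Hence there are $\gamma_i\in G$ such that the derivations $\ad(\gamma_iR_i)$ commute.

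Let $Z_i\subset G$ be the centraliser of $\ad R_i$ and $\mathfrak z_i$ its Lie algebra. Compactness gives $\mathfrak g=\mathfrak z_i\oplus[\ad R_i,\mathfrak g]$, and the second summand lies in the ideal $\ad\,\fa$. As $\Int(\fa)$ is normal in $G$, it follows that $G=\Int(\fa)\cdot Z_i$. So we find $\alpha_i\in\Int(\fa)$ with $\ad(\alpha_iR_i)=\ad(\gamma_iR_i)$. For $R_i'=\alpha_iR_i$ the brackets $[R_i',R_j']$ are then central in $\fa$, and Lemma \ref{LM3} gives $-4[R_i',R_j']=\ad_{R_i'}^3R_j'=0$. \hfill$\Box$

\section{Commuting Fefferman fields}

In this section we count commuting Fefferman fields. Afterwards we show that the count cannot be improved.

\begin{PR}\label{PR2}
Let $R_1,\ldots,R_k$ be commuting, pairwise non-proportional Fefferman fields, and let $d$ be the dimension of their span $\ft\subset\fa$. Then $d\leq m+2$ and $k\leq2^{d-1}$.
\end{PR}

{\bf Proof.} We may assume $k\geq2$. By \eqref{prop} there is a connected open set on which $R_1,R_2$ are pointwise independent and the values of $\ft$ form a distribution $V$ with a frame $X_1,\ldots,X_r\in\ft$. Since $V$ contains two independent lightlike vectors, it is non-degenerate. We choose $g\in c$ with $|g(R_1,R_2)|=1$. Then all elements of $\ft$ are Killing fields.

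Write $X\in\ft$ as $\sum f_aX_a$. Commutativity gives $X_b(f_a)=0$, and the Killing equation gives $\sum_a(df_a\otimes X_a^\flat+X_a^\flat\otimes df_a)=0$. Inserting $X_b$ we get $\sum_ag(X_a,X_b)\,df_a=0$, so the $f_a$ are constant. Thus evaluation at a point $p$ of our open set is an isomorphism $\ft\to V_p$.

For $X,Y,Z\in\ft$ the expression $g(\nabla_XY,Z)$ is symmetric in $X,Y$ and skew in $X,Z$, hence zero. We obtain a quadratic map
\[Q:\ft\to\RR\oplus V_p^\perp,\qquad Q(X)=\big(g(X,X),\nabla_XX\big)_p.\]
By Lemma \ref{LM2} we have $Q(R_i)=0$, and the differential
\[dQ_{R_i}(X)=2\big(g(R_i,X),\nabla_XR_i\big)_p\]
has kernel exactly $\RR R_i$. Its rank is therefore $d-1$. This gives $d-1\leq1+(2m+2-d)$, i.e., $d\leq m+2$.

Now compose $Q$ with a linear map to $\RR^{d-1}$ which is injective on the images of all $dQ_{R_i}$. The result is a system of $d-1$ quadrics in $\CC P^{d-1}$ which meet transversally in the $k$ distinct points $[R_i]$. By B\'ezout's theorem such a system has at most $2^{d-1}$ isolated solutions, whatever its other components are (cf. \cite[Example 12.3.1]{Ful98}). \hfill$\Box$

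\begin{PR}\label{PR3}
For every $m\geq1$ there is a compact $(F^{2m+2},c)$ with exactly $2^{m+1}$ pairs $\pm R$ of Fefferman fields, no two of which are related by a conformal transformation of $F$. Each of them generates a free circle action.
\end{PR}

{\bf Proof.} The flat model $S^1\times S^{2m+1}\subset\CC\oplus\CC^{m+1}$ has the conformal group $\mathrm O(2,2m+2)$ by Liouville's theorem. Let $q>2m+4$ be prime, $\zeta=e^{2\pi i/q}$ and
\[\gamma=\mathrm{diag}(\zeta,\zeta^2,\ldots,\zeta^{m+2}),\qquad F=(S^1\times S^{2m+1})/\langle\gamma\rangle.\]
The eigenvalues $\zeta^{\pm a}$ of the real linear map $\gamma$ are distinct, so its centraliser is the diagonal torus. Hence $\fa$ is the Lie algebra of this torus, and the Fefferman fields are the $2^{m+2}$ matrices $\mathrm{diag}(\pm i,\ldots,\pm i)$.

Since $\pi_1(F)\cong\mathbb Z$ has only one subgroup of index $q$, a conformal transformation of $F$ lifts to some $B\in\mathrm O(2,2m+2)$ with $B\gamma B^{-1}=\gamma^j$. The first coordinate plane is the only negative definite plane invariant under $\langle\gamma\rangle$. So $B$ preserves it, and $j\equiv\pm1$ modulo $q$. Therefore $B$ lies in the torus, possibly after composition with complex conjugation, and it acts on $\fa$ by $\pm id$.

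Finally, suppose that the flow of a Fefferman field maps a point $z$ to $\gamma^jz$. Comparing the first coordinate with another non-zero one, we get $\zeta^{ja}=\zeta^{\pm j}$ for some $2\leq a\leq m+2$. Thus $q$ divides $j$, and the circle action on $F$ is free. \hfill$\Box$

\section{Dimension four}

For $m=1$ the reduction to commuting fields gives uniqueness in a strong form.

\begin{PR}\label{PR4}
Let $m=1$. If $c$ is not conformally flat, then there is at most one Fefferman field up to sign. If $c$ is conformally flat, then any two germs of Fefferman fields are related by a germ of a conformal diffeomorphism.
\end{PR}

{\bf Proof.} Suppose first that $R,R'$ are commuting, non-proportional Fefferman fields. Near each point of a dense open set we can arrange $g(R,R')=-2$, after changing the sign of $R'$ if necessary. Both fields are then Killing, and $\nabla_RR'=\nabla_{R'}R=-\frac12\,\mathrm{grad}\,g(R,R')=0$. So in Lemma \ref{LM2} we have $T=-R'/2$ for $R$, and both fields have the same plane $D$. Consequently $\nabla R'=-\varepsilon A$ with $\varepsilon=\pm1$, and (b) reads $scal=6\varepsilon$.

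The field $R+\varepsilon R'$ is parallel and not lightlike, so $g=-\varepsilon\,dt^2+g_3$. The field $\xi=(R-\varepsilon R')/2$ is a Killing field of $g_3$ with $g_3(\xi,\xi)=\varepsilon$ and $\nabla\xi=A$. The curvature of $g_3$ thus satisfies $R^{g_3}(Y,\xi)\xi=-A^2Y=Y$ for $Y\in D$. This says that the curvature operator has the eigenvalue $\varepsilon$ on $\xi\wedge D$. Because $scal=6\varepsilon$, its third eigenvalue is $\varepsilon$ as well. Hence $g_3$ has constant curvature, and $c$ is conformally flat.

Now let $c$ be non-flat. By Proposition \ref{PR1} and the above, all Fefferman fields are conjugate. Differentiating $\eS(R)^2=-id$ shows that $\Omega(R,Y)$ anticommutes with $\eS(R)$. It therefore annihilates $\eS(R)\XX$, which gives $W(R,Y)R=0$. In particular, $R$ is a principal null direction. There are at most four of these at a point where $W\neq0$ (cf. \cite{PR86}). By \eqref{prop} there are only finitely many Fefferman fields. The connected orbit $\Int(\fa)R$ is thus a point.

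In the flat case a germ of a Fefferman field is given by an orthogonal complex structure on $\RR^{2,4}$ and a null ray. The group $\mathrm O(2,4)$ is transitive on such pairs. \hfill$\Box$

\section{Conformal structures with many fibrations}

We now construct examples in higher dimensions. The idea is to start from a torus of symmetries which contains many Fefferman fields, and to deform the metric so that only a hyperplane of its Lie algebra survives.

Let $(B_a,\omega_a)$, $a=0,\ldots,k$, be exact symplectic manifolds of dimensions $2m_a\geq0$, with $k\geq1$ and $\sum_a(m_a+1)=m+2$. On $S_a=B_a\times\RR$ choose $\eta_a=d\phi_a+\beta_a$, where $\beta_a$ is a $1$-form on $B_a$ with $d\beta_a=2\omega_a$. We set $X_a=\partial_{\phi_a}$ and $H_a=\ker\eta_a\subset TS_a$. Let $h_a$ be metrics on $B_a$ compatible with $\omega_a$. On
\[F=S_0\times\cdots\times S_k\times\{r\in\RR_+^k:\ r_1^2+\cdots+r_k^2=1\}\]
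we consider
\begin{equation}\label{metric}
g=-\eta_0^2+h_0+\sum_{a=1}^k\big(dr_a^2+r_a^2(\eta_a^2+h_a)\big),\qquad
R_\epsilon=X_0+\sum_{a=1}^k\epsilon_aX_a,
\end{equation}
where $\epsilon\in\{\pm1\}^k$. We allow $h_0$ to depend on all coordinates of $F$ as parameters.

\begin{LM}\label{LM4}
If $R_\epsilon$ preserves $h_0$ and $scal^g=2(2m+1)(m-2m_0)$, then $R_\epsilon$ is a Fefferman field.
\end{LM}

{\bf Proof.} The field $R_\epsilon$ is Killing. Put $\xi=R_\epsilon-X_0$ and $T=(\xi-X_0)/2$. Then $\frac12dR_\epsilon^\flat=\omega_\epsilon-\omega_0$ and $\frac12dT^\flat=\frac12(\omega_\epsilon+\omega_0)$, where
\[\omega_\epsilon=\sum_{a\geq1}\epsilon_a\big(r_a\,dr_a\wedge\eta_a+r_a^2\,\omega_a\big).\]
On the product of the metric cones over $S_1,\ldots,S_k$, this is the fundamental form of an orthogonal almost complex structure which maps the Euler field to $\xi$. So on the unit link it annihilates $\xi$ and defines a complex structure on $\xi^\perp$, which has rank $2(m-m_0)$. This proves (a) of Lemma \ref{LM2}. Moreover, $\langle\nabla R_\epsilon,\nabla T\rangle=(m-m_0)-m_0$, which gives (b). \hfill$\Box$\\

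To exclude local symmetries we use the classical device of scalar invariants as coordinates. Let $E[u]=0$ be a real analytic scalar equation of second order near $0\in\RR^N$. Let $e$ be the principal symbol at $0$ of its linearisation at an analytic function $\tilde u$, and assume $e\neq0$. We use the Cauchy--Kovalevskaya theorem in the following form:
\begin{equation}\label{CK}
\parbox{0.85\textwidth}{If $E[\tilde u]=O(|x|^{k-1})$ with $k\geq2$, then some analytic solution has the same $k$-jet at $0$ as $\tilde u$.}
\end{equation}
To see this, take the Cauchy data of $\tilde u$ on a non-characteristic hyperplane. In particular, \eqref{CK} applies to $\tilde u=u+v$ if $u$ is a solution and $v$ is a homogeneous polynomial of degree $k\geq3$ with $e(\partial)v=0$.

\begin{LM}\label{LM5}
Let $u_0$ be an analytic solution whose symbol $e$ has rank at least two. Let $f[u]$ be an analytic scalar differential operator of order four, and $G[u]$ a scalar product on covectors depending analytically on the $2$-jet of $u$. Suppose that the principal symbol $\sigma$ at $0$ of the linearisation of $f$ at $u_0$ does not vanish identically on any irreducible component of $\mathcal C=\{e=0\}\subset\CC^N$. Then there is an analytic solution with the same $4$-jet as $u_0$ for which
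\[f_1=f,\qquad f_{j+1}=G(df,df_j)\quad(1\leq j<N)\]
are coordinates near $0$.
\end{LM}

{\bf Proof.} The covector $df_j(0)$ depends on the $(j+4)$-jet of $u$, and it is affine in the highest derivatives. For $\zeta\in\mathcal C$ and $\lambda\in\CC$ we can change this jet of a solution by $\mathrm{Re}\big(\lambda\zeta(x)^{j+4}\big)/(j+4)!$, according to \eqref{CK}. This keeps $df_1(0),\ldots,df_{j-1}(0)$ fixed and adds
\[c_j\,\mathrm{Re}\big(\lambda\,\sigma(\zeta)\,G(df(0),\zeta)^{j-1}\,\zeta\big)\]
to $df_j(0)$, where $c_1=1$ and $c_j=2$ for $j\geq2$.

Since $e$ has rank at least two, every dense subset of $\mathcal C$ spans $\CC^N$. So we can prescribe $df(0)$. We choose it such that $G(df(0),\cdot)$ does not vanish identically on any of the at most two components of $\mathcal C$. Then $df_2(0),\ldots,df_N(0)$ can be prescribed one after the other. \hfill$\Box$

\begin{PR}\label{PR5}
For every $m\geq2$ there is a real analytic $(F^{2m+2},c)$ with $\binom m{\lfloor m/2\rfloor}$ Fefferman fields which are pairwise inequivalent on every connected open subset.
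\end{PR}

{\bf Proof.} In \eqref{metric} we take $k=m$, $m_0=1$ and $m_1=\cdots=m_m=0$. Let $\delta\in\{0,1\}$ have the parity of $m$, and put
\[\psi=\phi_1+\cdots+\phi_m-\delta\phi_0,\qquad \eta_0=d\phi_0+2x\,dy,\qquad h_0=e^{2u}dx^2+e^{-2u}dy^2.\]
Here $u$ is a function of $x,y,\psi$ and of coordinates $z_1,\ldots,z_{m-1}$ centred at a point of the $r$-sphere. These $m+2$ variables are coordinates on the orbit space $\bar F$ of
\[\ft=\{X\in\mathrm{span}(X_0,\ldots,X_m):\ X(\psi)=0\}.\]
Exactly $\binom m{\lfloor m/2\rfloor}$ of the fields $R_\epsilon$ lie in $\ft$. By Lemma \ref{LM4} they are all Fefferman fields if $u$ solves the single equation
\[E[u]:=scal^g-2(2m+1)(m-2)=0.\]
As $\ft$ contains two independent lightlike fields, its orbits are Lorentzian.

\emph{Choice of $u$.} The operator $E$ is affine in the second derivatives of $u$. If $u(0)=0$, a variation of $u$ changes $g$ at the origin by a multiple of the trace-free tensor $2(dx^2-dy^2)$. Hence $e(\zeta)=2(\zeta_x^2-\zeta_y^2)$. By \eqref{CK} there is a constant $\mu$ such that $\lambda z_1^2+\mu x^2$ is the $2$-jet of an analytic solution $u_0$ for every $\lambda\in\RR$.

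The parameter $\lambda$ changes the curvature at the origin by a non-zero constant times $\lambda K$, where $K$ is the Kulkarni--Nomizu product of $dz_1^2$ and $dx^2-dy^2$. The Weyl part of $K$ is non-zero. It is diagonal in an orthonormal frame, so its squared norm is positive. Thus $w=|W|^2$ is, at the origin, a quadratic polynomial in $\lambda$ with positive leading coefficient. We fix $\lambda$ so large that $w>0$ and $\partial w/\partial\lambda\neq0$.

The metric $\hat g=w^{1/2}g$ depends only on the conformal class. Let $f$ be its scalar curvature, and let $G$ be the scalar product which it induces on $T^*\bar F$. The symbol of $f$ is a non-zero multiple of $|\zeta|^2\sigma_w(\zeta)$, where $\sigma_w$ is the symbol of $w$. It is non-zero at $\zeta=dz_1$, and this covector lies on both components $\zeta_x=\pm\zeta_y$ of $\mathcal C$. Lemma \ref{LM5} now gives a solution for which the conformal invariants $f_1,\ldots,f_{m+2}$ separate the points of a connected neighbourhood of $0\in\bar F$. We replace $F$ by the preimage of this neighbourhood.

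\emph{Local conformal maps.} Let $\varphi$ be a conformal diffeomorphism between open subsets of $F$. It preserves the $f_j$, so it covers the identity of $\bar F$. It therefore preserves the horizontal distribution $\ft^\perp$, the horizontal lifts of all vector fields on $\bar F$, and their iterated brackets.

These fields span $TF$. Indeed, $\ft^\perp$ contains $H_0$, the fields $\partial_{z_i}$, and $Z=\delta X_0+\sum_{a\geq1}r_a^{-2}X_a$. Brackets in $H_0$ produce $X_0$. The analytic functions $r_a^{-2}$ are linearly independent on the sphere, so $Z$ and its $z$-derivatives then produce all the $X_a$.

Hence near each orbit there is a frame which is invariant under both $\ft$ and $\varphi$. The coefficients of any $X\in\ft$ in this frame are functions on $\bar F$, and we conclude that $\varphi_*X=X$. So a field $R_\epsilon\in\ft$ is locally isomorphic to $\pm R_\epsilon$ only. \hfill$\Box$

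\section{Classical Fefferman spaces}

For normal fields the tractor bundle splits into parallel summands, and this leads to an exact count. We use the identity
\begin{equation}\label{trace}
tr\big(\Omega(Y,Z)\circ\mathcal Q\big)=0\qquad\text{for every parallel adjoint tractor }\mathcal Q,
\end{equation}
which is due to \v Cap and Gover \cite[Proposition 2.1]{CG10}.

\begin{PR}\label{PR6}
There are at most $2^{\lfloor(m-1)/3\rfloor}$ pairwise inequivalent normal Fefferman fields on $(F,c)$.
\end{PR}

{\bf Proof.} Let $R_1,\ldots,R_k$ be such fields. By Lemma \ref{LM1} and Proposition \ref{PR1} we may assume that they commute. Then the parallel complex structures $J_i=\eS(R_i)$ commute too. Put $J=J_1$. The joint eigenbundles of the self-adjoint involutions $JJ_i$ give a parallel orthogonal decomposition $\eT=\bigoplus\eT_a$ into $J$-invariant subbundles, with $J_i=\pm J$ on each of them. We denote the projections by $\pi_a$.

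If $\pi\neq0,id$ is a parallel orthogonal projection, then $\pi\XX$ is non-null on a dense open set. For if $\langle\pi\XX,\XX\rangle$ vanishes on an open set, differentiation shows that $\pi\XX$ is orthogonal to $\XX^\perp$, so $\pi\XX\in\RR\XX$. Then $\XX$ lies locally in a proper parallel subbundle, which is impossible.

Next we show that a summand $\eT_a$ of real rank at most four is flat. The endomorphism $\Omega(Y,Z)$ commutes with $\pi_a$ and $J$ and annihilates $\XX$. On a dense set it thus vanishes on the non-degenerate complex line through $\pi_a\XX$. The complement of this line in $\eT_a$ has complex rank at most one, so $\Omega(Y,Z)$ acts there as a multiple of $J$. This multiple is zero by \eqref{trace} with $\mathcal Q=J\pi_a$.

Over a simply connected open set we split these flat summands further into orthogonal parallel complex lines, and we keep the notation. Let $X_a$ be the first slot of $J\pi_a$. The $X_a$ are commuting, mutually orthogonal conformal Killing fields with $g(X_a,X_a)=\langle\pi_a\XX,\pi_a\XX\rangle$. Moreover $R_i=\sum_a\epsilon_{ia}X_a$ with signs $\epsilon_{ia}$.

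Fix a point $p$ at which the $X_a$ of all flat lines are non-null. Let $I,JI$ be a parallel orthonormal frame of such a line $\eT_a$, and put $\sigma=\langle I,\XX\rangle$ and $\sigma'=\langle JI,\XX\rangle$. Then $X_a^\flat=\pm(\sigma\,d\sigma'-\sigma'd\sigma)$. For the metric in $c$ with $\sigma^2+\sigma'^2=1$, the field $X_a$ is a unit Killing field with closed dual form, hence parallel. So $g=\pm d\phi^2+g'$ with $X_a=\partial_\phi$ and $\phi(p)=0$. The reflection $\phi\mapsto-\phi$ fixes $p$ and reverses $X_a$. It preserves every other $X_b$, since $X_b$ commutes with $X_a$ and is orthogonal to it.

Composing such reflections, we see that $R_i$ and $R_j$ are locally isomorphic whenever their signs agree, or are opposite, on all summands of rank at least six. There are $s\leq\lfloor(m+2)/3\rfloor$ such summands. Hence $k\leq\max(1,2^{s-1})\leq2^{\lfloor(m-1)/3\rfloor}$. \hfill$\Box$

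\begin{PR}\label{PR7}
The bound of Proposition \ref{PR6} is attained for every $m\geq1$ by a real analytic conformal structure.
\end{PR}

{\bf Proof.} For $m\leq3$ the flat model suffices. Let $m\geq4$ and $s=\lfloor(m+2)/3\rfloor$. In \eqref{metric} we take $m_0=\cdots=m_{s-1}=2$, and $m+2-3s$ further factors with $m_a=0$.

\emph{The bases.} We need analytic K\"ahler surfaces $(B_a,h_a)$, $0\leq a<s$, with $Ric=-6h_0$ on $B_0$ and $Ric=6h_a$ on the others, such that
\begin{enumerate}
\item[(i)] the anti-self-dual Weyl tensor $W_a$ of $h_a$ has no zeros,
\item[(ii)] an isometry between non-empty open subsets of $B_a$ and $B_b$ exists only for $a=b$, and it is then the identity.
\end{enumerate}
Such metrics come from K\"ahler potentials on $\CC^2$ which solve $\log\det(u_{i\bar j})+\kappa u=0$ for a suitable constant $\kappa\neq0$. We start with the solution $\frac3\kappa\log(1+\frac\kappa3|z|^2)$ of constant holomorphic curvature. Its symbol $e$ is that of the Euclidean Laplacian, which is irreducible. By \eqref{CK} we may add to its $4$-jet any real harmonic polynomial $v\neq0$ of bidegree $(2,2)$.

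The anti-self-dual Weyl tensor at $0$, which is the trace-free part of the K\"ahler curvature, is then a non-zero constant multiple of $v_{i\bar jk\bar l}$. Let $f$ be the squared norm of the curvature tensor. Its symbol equals a non-zero multiple of $v$ modulo $e$, so it is not divisible by $e$. Thus Lemma \ref{LM5} applies, with $G$ the inverse metric. By scaling $v$ we make the values $f(0)$ different for different $a$. Small neighbourhoods of $0$ now satisfy (i) and (ii).

\emph{The fields $R_\epsilon$ are normal.} The cones
\[-dr_0^2+r_0^2(-\eta_0^2+h_0),\qquad dr_a^2+r_a^2(\eta_a^2+h_a)\quad(a\geq1)\]
are Ricci-flat and (pseudo-)K\"ahler, with complex structures mapping $r_a\partial_{r_a}$ to $X_a$. For $a<s$ their curvature tensor is $r_a^2W_a$, lifted to $H_a$, and the remaining cones are flat (cf. \cite{BG08}). The product of the cones is an ambient metric for $g$, with $F$ the section $r_0=1$ of the null cone (cf. \cite{GL09}). For a Ricci-flat ambient metric, the ambient tangent bundle and Levi-Civita connection along $F$ are the standard tractor bundle and its normal connection, and $\XX$ is the Euler field (cf. \cite[Section 2]{CG03}).

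Choosing a sign on each cone, we obtain parallel complex structures on $\eT$ with first slots $R_\epsilon$. We also see that the Weyl tensor of $g$ is $W=\sum_{a<s}r_a^2W_a$, where $r_0=1$.

\emph{Inequivalence.} The operator $W_a$ is non-zero and trace-free on $\Lambda^-H_a\cong\mathfrak{su}(2)$, so its image generates this Lie algebra. At each point the endomorphisms $W(Y,Z)$ therefore generate $\bigoplus_{a<s}\mathfrak{su}(2)$. The non-trivial irreducible submodules of the tangent space are exactly the $H_a$. Hence a conformal diffeomorphism $\varphi$ between connected open sets maps each $H_a$, $a<s$, to some $H_b$, $b<s$.

It then maps $TS_a=H_a+[H_a,H_a]$ to $TS_b$, and so $\RR X_a$ to $\RR X_b$. Up to sign, $X_a$ is the only section $X$ of $\RR X_a$ for which $\frac12dX^\flat|_{H_a}$ is the fundamental form of a $g$-orthogonal complex structure. This condition is conformally invariant, so $\varphi_*X_a=\pm X_b$. The tensor $g|_{H_a}/|g(X_a,X_a)|=h_a$ is conformally invariant as well. On a leaf of $TS_a$ the map $\varphi$ thus covers a local isometry $B_a\to B_b$. By (ii) we have $a=b$, and this isometry is the identity. From $d\eta_a=2\omega_a$ it follows that $\varphi_*X_a=+X_a$.

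Consequently, the property that
\[g(R,X_a)=\pm\epsilon_a\,g(X_a,X_a)\qquad\text{for all }a<s,\]
with one common sign and $\epsilon_0=1$, passes from a Fefferman field to any locally isomorphic one on some open set. Conformal Killing fields of an analytic metric are analytic, so it then holds on all of $F$. Hence $(\epsilon_1,\ldots,\epsilon_{s-1})$ is an invariant of the equivalence class of $R_\epsilon$, and we have $2^{s-1}$ classes. \hfill$\Box$

\section{Main Theorem}

We can now say how often a conformal class occurs in the image of $\Psi$. Let $\nu(m)$ be the supremum of the number of equivalence classes of Fefferman fields, taken over all connected Lorentzian conformal manifolds of dimension $2m+2$. Let $\nu_0(m)$ be the corresponding number for normal fields.

\begin{THEO}\label{TH}
Let $(F^{2m+2},c)$, $m\geq1$, be a connected Lorentzian conformal manifold.
\begin{enumerate}
\item The conformal Killing fields $R$ with $\eS(R)^2=-id$ form at most $2^{m+1}$ conjugacy classes. Hence $c$ arises from at most $2^{m+1}$ inequivalent $\ell$-Fefferman constructions of this kind, i.e., $\Psi$ is finite-to-one.
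\item If $F$ is compact, these fields form at most $2^{m+1}$ classes under sign change and conformal transformations of $F$. This bound and the bound on conjugacy classes are attained for every $m$.
\item We have $\nu(1)=1$, and
\[\binom m{\lfloor m/2\rfloor}\ \leq\ \nu(m)\ \leq\ 2^{m+1}\qquad\text{for all }m.\]
In particular, $\Psi$ is a bijection on equivalence classes if and only if $m=1$.
\item For classical Fefferman spaces over integrable CR-spaces we have
\[\nu_0(m)=2^{\lfloor(m-1)/3\rfloor}.\]
\end{enumerate}
\end{THEO}

{\bf Proof.} By Proposition \ref{PR1}, finitely many distinct conjugacy classes have commuting representatives. These are pairwise non-proportional, so there are at most $2^{m+1}$ of them by Proposition \ref{PR2}. Together with Lemma \ref{LM1} this gives (1) and the upper bounds in (2) and (3). Sharpness in (2) is Proposition \ref{PR3}. The rest of (3) follows from Propositions \ref{PR4} and \ref{PR5} and the surjectivity theorem of \cite{Lei05}. Statement (4) follows from Propositions \ref{PR6} and \ref{PR7}. \hfill$\Box$\\

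We remark that the examples of Proposition \ref{PR7} begin with two real analytic, strictly pseudoconvex, integrable CR-spaces of dimension nine. They are nowhere locally isomorphic, even after conjugation, and yet their Fefferman spaces contain conformally isometric open subsets.

The counts in (2) and (4) are exact, whereas we have not determined $\nu(m)$ for $m\geq2$. Our bounds give $\nu(m)^{1/m}\to2$, but they differ by a factor asymptotic to $\sqrt{2\pi m}$. The examples of Proposition \ref{PR3} do not close this gap, because they are conformally flat and all their Fefferman fields are locally isomorphic.

\end{document}
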